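\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathrm m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ex}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\inrad}{InRad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\einf}{ess\,inf}

\title{Rigidity and Optimal Stability of the Inscribed Radius Bound\\ in Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We add a remainder term to the sharp inscribed radius bound for domains with mean curvature bounded below in essentially nonbranching $\CD(K,N)$ spaces. If an inscribed ball misses the maximal radius by $\delta$ and $N>2$, then every point of its boundary lies within $C\delta^{1/(N-1)}$ of the boundary of the domain. For all $N>1$, a connected domain attaining the bound is a ball and a volume cone, with no Riemannian assumption on the space. In $\RCD(K,N)$ spaces the rate improves to $\delta^{1/(N-2)}$ for $N>3$, to $\delta\log(1/\delta)$ for $N=3$, and to $\delta$ for $N<3$. All these rates are optimal. No regularity, boundedness or uniformity of the domain is required.
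\end{abstract}

\section{Introduction}

In a complete connected Riemannian $n$-manifold with nonnegative Ricci curvature and boundary of mean curvature at least $n-1$, no point is farther than $1$ from the boundary. The value $1$ is attained only in the Euclidean ball. This is due to Kasue \cite{Kasue}; see also Li \cite{Li} and, for weighted manifolds, Sakurai \cite{Sakurai}. Burtscher, Ketterer, McCann and Woolgar \cite{BKMW} proved the corresponding bound $\inrad\Omega\le r_{K,H,N}$ for subsets of essentially nonbranching $\CD(K,N)$ spaces. Their treatment of equality uses a linear Laplacian and the strong maximum principle, and so needs the stronger condition $\RCD(K,N)$. Their stability theorem expresses the continuity of the bound in $(K,H,N)$. Ketterer \cite{Ketterer} later proved almost rigidity for \emph{uniform} domains in $\RCD$ spaces. His argument is by compactness and gives no rate.

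In this paper we measure how far a domain can be from its inscribed ball when the bound is almost attained. We obtain rigidity and a rate under the hypotheses of the inequality itself, and a better rate in $\RCD$ spaces. Examples show that the difference between the two settings is real.

Fix $K,H\in\R$ and $N\in(1,\infty)$, and put $\kappa=K/(N-1)$. Let $\sin_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$, $y'(0)=1$, and let $\pi_\kappa\in(0,\infty]$ be its first positive zero. On $(0,\pi_\kappa)$ set
\[
j=\sin_\kappa^{N-1},\qquad v(s)=\int_0^s j,\qquad k=j'/j .
\]
We always assume the \emph{ball condition}, namely that $k(R)=H$ for some $R\in(0,\pi_\kappa)$. This number $R$ is the radius $r_{K,H,N}$ of \cite{BKMW}. For an open set $\Omega\ne X$ and $p\in\Omega$, define the \emph{deficit} and the \emph{excess} by
\[
\delta=R-d_{\Omega^c}(p),\qquad
\Ex(p)=\max\big\{d(p,x)+d_{\Omega^c}(x)-d_{\Omega^c}(p)\colon d(p,x)\le d_{\Omega^c}(p)\big\}.
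\]
In particular, every point of the inscribed sphere about $p$ is within $\Ex(p)$ of $\Omega^c$. For $t\in[0,1]$ let
\[
\omega_a(t)=\begin{cases}t^{1/a}&\text{if }a>1,\\ t\log(\mathrm e/t)&\text{if }a=1,\\ t&\text{if }a<1,\end{cases}
\qquad \omega_a(0)=0.
\]

\begin{Theorem}[inscribed radius bound with remainder]\label{T:CD}
Let $(X,d,\m)$ be an essentially nonbranching $\CD(K',N)$ space with $\operatorname{spt}\m=X$. Let $\Omega\neq X$ be an open set that satisfies the restricted condition $\CD_r(K,N)$ and has mean curvature at least $H$ $($Definition~{\rm\ref{D:H}}$)$. Then every $p\in\Omega$ has $\delta\ge0$ and
\begin{equation}\label{main1}
\Ex(p)\le C R\,\omega_{N-1}(\delta/R),\qquad C=C(K,K',H,N).
\end{equation}
Moreover, for $0<s<s'\le d_{\Omega^c}(p)$,
\begin{equation}\label{main2}
\frac{v(s)}{v(s')}\le\frac{\m(B_s(p))}{\m(B_{s'}(p))}\le\frac{v(s+\delta)}{v(s'+\delta)} .
\end{equation}
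If $d_{\Omega^c}(p)=R$, then $B_R(p)$ is a connected component of $\Omega$, on which $d_{\Omega^c}=R-d(p,\cdot)$, and $\m(B_s(p))/v(s)$ is constant for $0<s\le R$.
\end{Theorem}

\begin{Theorem}[the Riemannian rate]\label{T:RCD}
Let $(X,d,\m)$ be an $\RCD(K,N)$ space with $\operatorname{spt}\m=X$, and let $\Omega\ne X$ be open with mean curvature at least $H$. Then every $p\in\Omega$ satisfies
\[
\Ex(p)\le CR\,\omega_{N-2}(\delta/R),\qquad C=C(K,H,N).
\]
\end{Theorem}

Thus, if $p$ realizes the inscribed radius, the bound of \cite{BKMW} becomes
\[
\inrad\Omega+c\,\Ex(p)^{N-1}\le r_{K,H,N}\qquad(N>2).
\]
In $\RCD$ spaces with $N>3$ the exponent $N-1$ may be replaced by $N-2$.

Without further hypotheses $\Omega$ need not be close to a ball. An unduloid in $\R^3$ with thin necks is an example. The next statement shows that thin necks are the only obstruction.

\begin{Corollary}[Hausdorff stability]\label{C:H}
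Let $\epsilon$ be the upper bound for $\Ex(p)$ given by Theorem~{\rm\ref{T:CD}} or~{\rm\ref{T:RCD}}, and let $R_p=d_{\Omega^c}(p)$.
\begin{enumerate}
\item For $\epsilon\le t<R_p$, the component of $\{d_{\Omega^c}>t\}$ that contains $p$ lies between $B_{R_p-t}(p)$ and $B_{R_p-t+\epsilon}(p)$.
\item Suppose each $x\in\Omega$ is joined to $p$ by a curve whose points $y$ satisfy
\begin{equation}\label{cigar}
d_{\Omega^c}(y)\ge\theta\min\{d(x,y),d(y,p)\},
\end{equation}
as in a uniform domain. If $\epsilon<\theta R_p$, then $B_{R_p}(p)\subset\Omega\subset\bar B_{R_p+\epsilon/\theta}(p)$.
\end{enumerate}
\end{Corollary}

\begin{Theorem}[optimality]\label{T:opt}
Let $K=0$ and $H=N-1$, so that $R=1$. There are domains with mean curvature at least $H$, and points $p$ realizing their inscribed radii, such that $\delta\downarrow0$ and
\begin{enumerate}
\item $\Ex(p)\ge c\,\omega_{N-2}(\delta)$, in an $\RCD(0,N)$ space, for every real $N\ge3$;
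\item $\Ex(p)\ge c\,\omega_{N-1}(\delta)$, in nonbranching $\CD(0,N)$ spaces, for every real $N>2$.
\end{enumerate}
These domains satisfy \eqref{cigar} with a fixed $\theta$, and $\sup_\Omega d(p,\cdot)-R_p$ obeys the same lower bounds.
\end{Theorem}

\begin{Remark}[scope and limitations]\leavevmode
\begin{enumerate}
\item We assume neither finite inner curvature nor $\m(\partial\Omega)=0$. The constants are locally uniform in $K$ and $H$, so small errors in the curvature bounds can be absorbed into $\delta$.
\item For a general point $p$ no rate is better than linear. In $([0,\infty),x^{N-1}\mathrm dx)$ with $\Omega=[0,1)$ and $p=\delta\le 1/2$ one has $\Ex(p)=2\delta$. Hence Theorem~\ref{T:RCD} is optimal for every $N>1$, and Theorem~\ref{T:CD} for every $N\neq2$. We do not know whether the logarithm is needed in non-Riemannian $\CD(K,2)$ spaces.
\item The proof of Theorem~\ref{T:CD} uses only the Bishop--Gromov inequality and the decomposition \eqref{needles}, whose segments need not be disjoint. It therefore applies in $\mathrm{MCP}(K,N)$ spaces, branching or not, if \eqref{needles} is taken as the meaning of the mean curvature bound.
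\item In $\RCD$ spaces, equality in \eqref{main2} leads through \cite{DG} to the metric cones found in \cite{BKMW}. We compare $\Omega$ with a ball of $X$, and do not estimate the Gromov--Hausdorff distance from that ball to a cone. Rigidity in the form ``ball and volume cone'' was obtained for the isoperimetric problem in $\CD(0,N)$ spaces by Cavalletti and Manini \cite{CMa}.
\end{enumerate}
\end{Remark}

Theorem~\ref{T:CD} is proved by counting needles. Those passing close to $p$ already fill almost all the volume that the Bishop--Gromov inequality allows. For Theorem~\ref{T:RCD} we replace the distance function by the solution of an elliptic equation and follow its gradient flow, in the tradition of \cite{AG,CC,CN}. The gradient is controlled by a $P$-function of the kind used by Modica \cite{Modica}, by Farina and Valdinoci \cite{FV} in mean convex domains, and in the monotonicity formulas of \cite{Colding,GV}. The gain from $N-1$ to $N-2$ comes from a Neumann-type boundary inequality for this function. Since $\partial\Omega$ is arbitrary, we produce that inequality by building a boundary layer into the equation.

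\section{Preliminaries}

\subsection{Needles and mean curvature}

For the conditions $\CD$, $\CD_r$ and $\RCD$ we follow \cite{BKMW}. The restricted condition $\CD_r(K,N)$ imposes the $\CD(K,N)$ inequality on optimal transports that stay in $\Omega$. It is automatic when $K'=K$. All our spaces are proper and geodesic.

Let $\rho=d_{\Omega^c}$. The localization theorem of Cavalletti and Mondino \cite{CM17,CM20}, in the form of \cite[Section~2.3]{BKMW}, disintegrates $\m|_\Omega$ as $\int\m_\alpha\dd\mathfrak q(\alpha)$. Each $\m_\alpha$ lives on a geodesic segment, called a needle, along which $\rho$ increases from $0$ at unit speed. Its density $h_\alpha$ satisfies $(h_\alpha^{1/(N-1)})''+\kappa h_\alpha^{1/(N-1)}\le0$.

\begin{Definition}[mean curvature bounded below]\label{D:H}
The set $\Omega$ has \emph{mean curvature at least $H$} if $\limsup_{\rho\downarrow0}\frac{\mathrm d^+}{\mathrm d\rho}\log h_\alpha\le-H$ for $\mathfrak q$-a.e.\ $\alpha$.
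\end{Definition}

This is the form in which the inner mean curvature bound enters the proof of \cite[Theorem~1.1]{BKMW}, our $\Omega$ being the interior of the set considered there. By Riccati comparison \cite[Sections 3 and 4.3]{BKMW}, almost every needle has length at most $R$, and $h_\alpha/j(R-\rho)$ is nonincreasing in $\rho$. In particular $\sigma:=R-\rho\ge0$. Parametrizing the needles by $\sigma$, we obtain
\begin{equation}\label{needles}
\m|_\Omega=\int(\gamma_\alpha)_\#\big(h_\alpha(t)\dd t\big)\dd\mathfrak q(\alpha),\qquad
\sigma(\gamma_\alpha(t))=t,\qquad h_\alpha/j\ \text{nondecreasing},
\end{equation}
where $\gamma_\alpha\colon(a_\alpha,R)\to\Omega$ is a unit speed geodesic and $a_\alpha\ge0$. In an $\RCD$ space, the formula of \cite{CM20} for the Laplacian of a distance function turns this into
\begin{equation}\label{lapsigma}
\Delta\sigma\ge k(\sigma)\qquad\text{weakly on }\{0<\sigma<R\};
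\end{equation}
see \cite[Section 4.3]{BKMW}. By the same formula, Definition~\ref{D:H} is equivalent there to the Laplace mean curvature bound of \cite{Ketterer}.

Throughout we write
\[
r=d(p,\cdot),\qquad B_s=B_s(p),\qquad u=r+\rho-\rho(p)=r+\delta-\sigma .
\]
The function $u$ is $2$-Lipschitz, satisfies $0\le u\le2r$, and is nonincreasing along each $\gamma_\alpha$. After rescaling to $R=1$, the positive constants $c,C$ depend only on $N$, on a lower bound for $K'$, and on a compact subset of $(-\infty,\pi^2)$ containing $\kappa$.

\subsection{Calculus on RCD spaces}\label{S:calc}

The rest of this section is needed only for Theorem~\ref{T:RCD}. An $\RCD(K,N)$ space is locally doubling and supports local Poincar\'e inequalities \cite{Sturm,Rajala}. We also use the comparison $\Delta r\le k(r)$, the local Sobolev-to-Lipschitz property, and cut-off functions with bounded gradient and Laplacian; see \cite[Section~2]{GV} for these and for the local calculus. Three further results are needed.

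\emph{Gradient estimate} \cite{Jiang}. For $s\le1$,
\begin{equation}\label{lip}
\|\nabla w\|_{L^\infty(B_{s/2}(x))}\le C\big(s^{-1}\|w\|_{L^\infty(B_s(x))}+s\|\Delta w\|_{L^\infty(B_s(x))}\big).
\end{equation}

\emph{Bochner inequality} \cite{Han}. Let $w$ be locally Lipschitz with $\Delta w\in W^{1,2}_{\rm loc}$, and let $q=|\nabla w|$. Then $q^2\in W^{1,2}_{\rm loc}$ and, weakly,
\begin{equation}\label{bochner}
\tfrac12\Delta q^2\ge\la\nabla\Delta w,\nabla w\ra+Kq^2+\frac{|\nabla q^2|^2}{4q^2}
+\frac1{N-1}\Big(\Delta w-\frac{\la\nabla q^2,\nabla w\ra}{2q^2}\Big)^2 .
\end{equation}
The last two terms are omitted where $q=0$. They bound from below the expression $|\mathrm{Hess}\,w|^2+(\Delta w-\operatorname{tr}\mathrm{Hess}\,w)^2/(N-\dim X)$ of \cite{Han}, as one sees by splitting off the direction $\nabla w$ and applying the Cauchy--Schwarz inequality. Weak inequalities are tested with nonnegative, bounded, compactly supported $W^{1,2}$ functions.

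\emph{Flows} \cite{AT}. Let $Y$ be a compactly supported vector field with $|Y|\le1$, bounded divergence, and covariant derivative in $L^2$. It has a regular Lagrangian flow $X_\tau$, whose trajectories are $1$-Lipschitz. For Lipschitz $w$ one has $\frac{\mathrm d}{\mathrm d\tau}w(X_\tau)=\la\nabla w,Y\ra(X_\tau)$ almost everywhere. If $\dv Y\ge-A$ with $A\ge0$, then $(X_\tau)_\#\m\le\mathrm e^{A\tau}\m$ for $\tau\ge0$.

\subsection{Supersolutions}

Write $(w)_B$ for the mean of $w$ over $B$. Let $M$ be measurable with $c\le M\le C$. Let $w\ge0$ be a bounded Sobolev function such that $\mu=-\dv(M\nabla w)\ge0$ in a ball $B_s(y)$, with $s\le\min\{1,\operatorname{diam}X/3\}$. For $\theta<1$,
\begin{equation}\label{harnack}
(w+s|\nabla w|)_{B_{\theta s}(y)}+\frac{s^2\mu(B_{\theta s}(y))}{\m(B_s(y))}\le C_\theta\einf_{B_{\theta s}(y)}w .
\end{equation}
This is the weak Harnack inequality combined with the Caccioppoli inequality for the measure $M\m$; see \cite[Chapters 8 and 9]{BB}. The solution of $-\dv(M\nabla\phi)=1$ in $B_s(y)$ with zero boundary values satisfies $0\le\phi\le Cs^2$. Adding a multiple of it to $w$ gives
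\begin{equation}\label{harnack2}
(w)_{B_{\theta s}(y)}\le C_\theta\Big(\einf_{B_{\theta s}(y)}w+As^2\Big)\qquad\text{if }w\ge0,\ \Delta w\le A\text{ in }B_s(y),\ A\ge0 .
\end{equation}

We also need the linear case of the Kilpel\"ainen--Mal\'y estimate \cite{KM}. If $\mu\ge0$ in $B_{4s}(y)$, the lower semicontinuous representative of $w$ satisfies
\begin{equation}\label{wolff}
w(y)\le C\einf_{B_s(y)}w+C\int_0^{4s}\frac{\varrho\,\mu(B_\varrho(y))}{\m(B_\varrho(y))}\dd\varrho .
\end{equation}
To see this, let $s_i=2^{1-i}s$, and let $w_i$ be the $M$-harmonic replacement of $w$ in $B^i=B_{s_i}(y)$. Then $0\le w_i\le w_{i+1}\le w$ and $w_i(y)\to w(y)$. Testing with the function $\phi$ of the ball $B^i$ gives $\int_{B^i}(w-w_i)\dd\m\le Cs_i^2\mu(B^i)$. Now apply the Harnack inequality to $w_0$ and to each $w_{i+1}-w_i$, and sum.

\section{Proof of rigidity and stability under CD (Theorem \ref{T:CD})}

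Rescale so that $R=1$. We may assume $\delta>0$, because the case $\delta=0$ follows by lowering $H$ slightly and passing to the limit.

The ratio $\Theta(s)=\m(B_s)/v(s)$ is nonincreasing on $(0,\rho(p)]$. Indeed, the proof of the Bishop--Gromov inequality in \cite{Sturm} transports a small ball about $p$ to annuli about $p$. For radii below $\rho(p)$ these transports stay in $\Omega$. This gives the first inequality in \eqref{main2}, and also
\begin{equation}\label{shell}
\m(B_{s_2}\setminus B_{s_1})\le\Theta(s)\big(v(s_2)-v(s_1)\big)\qquad\text{for }s\le s_1<s_2\le\rho(p).
\end{equation}

Fix $s<\rho(p)$. For a needle that meets $B_s$, put
\begin{equation}\label{exit}
t_\alpha=\sup\{t\colon\gamma_\alpha(t)\in B_s\}\le s+\delta,\qquad A_\alpha=h_\alpha(t_\alpha)/j(t_\alpha).
\end{equation}
Then $h_\alpha\le A_\alpha j$ before time $t_\alpha$, and $h_\alpha\ge A_\alpha j$ afterwards. So $\m_\alpha(B_s)\le A_\alpha v(t_\alpha)$, while
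\[
\m_\alpha(B_{s'}\setminus B_s)\ge A_\alpha\big(v(t_\alpha+s'-s)-v(t_\alpha)\big).
\]
Since $j$ is log-concave, so is $v$. Hence $v(t_\alpha+s'-s)/v(t_\alpha)\ge v(s'+\delta)/v(s+\delta)$. Integration in $\alpha$ proves the second inequality in \eqref{main2}.

To prove \eqref{main1}, define
\[
\varepsilon(s)=\max_{\bar B_s}u,\qquad I(s)=1+\int_\delta^s\frac{\varepsilon(t)}{t^2}\dd t .
\]
The function $\varepsilon$ is nondecreasing and $2$-Lipschitz, with $\varepsilon(0)=0$.

\begin{Lemma}[needles from the center fill every shell]\label{L:fill}
Let $\delta\le\tau\le s\le s_1<s_2\le\min\{2s,\rho(p)\}$ and $\Sigma=\{s_1<r<s_2\}$. Then
\[
\m\big(\Sigma\cap\{u>\varepsilon(\tau)\}\big)\le C\,\m(B_s)\,\frac{s_2-s_1}{s}\,\frac{\delta I(\tau)}{\tau}.
\]
\end{Lemma}

\begin{proof}
On the set of needles that meet $B_s$, let $\mathrm d\Lambda=A_\alpha\dd\mathfrak q$ with $A_\alpha$ as in \eqref{exit}, and let $\tau_\alpha=\inf r\circ\gamma_\alpha$. For $t\le s$ we have $\sigma\le t+\delta$ on $B_t$. Thus $\m(B_t)\le v(t+\delta)\Lambda\{\tau_\alpha<t\}$, and
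\begin{equation}\label{dom}
\Lambda\{\tau_\alpha<t\}\ge\Theta(s)\frac{v(t)}{v(t+\delta)}\ge\Theta(s)\Big(1-\frac{C_0\delta}{t}\Big)
\end{equation}
for some $C_0\ge1$. If $\tau\le C_0\delta$ the lemma follows from \eqref{shell}, so assume $\tau>C_0\delta$.

After time $t_\alpha$ we have $u\le\varepsilon(\tau_\alpha)$ on $\gamma_\alpha$, because $u$ is nonincreasing along needles. At those of these points that lie in $\Sigma$, we have $r\ge s$ and $|\sigma-r|\le\delta+\varepsilon(\tau_\alpha)$. Since $|k(t)|\le C/t$, it follows that
\[
j(\sigma)\ge\phi(\tau_\alpha)j(r),\qquad \phi(t):=\Big(1-C\,\frac{\delta+\varepsilon(t)}s\Big)_+ .
\]
The function $r\circ\gamma_\alpha$ is $1$-Lipschitz and, after time $t_\alpha$, takes every value in $(s,\rho(p))$. So the integral of $j(r)$ over this part of the needle in $\Sigma$ is at least $v(s_2)-v(s_1)$. Therefore
\[
\m\big(\Sigma\cap\{u\le\varepsilon(\tau)\}\big)\ge\big(v(s_2)-v(s_1)\big)\int_{\{\tau_\alpha<\tau\}}\phi(\tau_\alpha)\dd\Lambda .
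\]
As $\phi$ is nonnegative and nonincreasing, \eqref{dom} bounds the last integral from below by
\[
\Theta(s)\int_{C_0\delta}^\tau\phi(t)\frac{C_0\delta}{t^2}\dd t\ge\Theta(s)\Big(1-\frac{C\delta I(\tau)}\tau\Big).
\]
Subtract this from \eqref{shell}, and use $v(s_2)-v(s_1)\le Cv(s)(s_2-s_1)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CD}]
If $\rho(p)\le\delta$, then $u\le2\delta$ on the inscribed ball and \eqref{main1} holds. Otherwise let $\delta\le s<s'\le\min\{2s,\rho(p)\}$. Suppose $x\in\bar B_{s'}$ has $u(x)=\varepsilon(s)+4\varrho$ with $\varrho>0$. Then $r(x)\ge s+2\varrho$. Let $y$ be the point at distance $\varrho$ from $x$ on a geodesic to $p$. The ball $B_\varrho(y)$ lies in the shell $\{r(x)-2\varrho<r<r(x)\}$, and $u>\varepsilon(s)$ on it. The Bishop--Gromov inequality in $X$ and Lemma~\ref{L:fill} with $\tau=s$ give
\[
c\,(\varrho/s)^N\le\frac{\m(B_\varrho(y))}{\m(B_s)}\le C\,\frac\varrho s\,\frac{\delta I(s)}s .
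\]
Consequently
\begin{equation}\label{iter}
\varepsilon(s')\le\varepsilon(s)+Cs\Big(\frac{\delta I(s)}s\Big)^{1/(N-1)} .
\end{equation}

We sum \eqref{iter} twice over the scales $s=2^i\delta$, starting from $\varepsilon(\delta)\le2\delta$. The bound $\varepsilon(t)\le2t$ gives $I(s)\le C(s/\delta)^{1/2}$. So the first summation yields $\varepsilon(s)\le Cs(\delta/s)^{1/(2N)}$, and hence
\begin{equation}\label{Ibound}
I(s)\le C .
\end{equation}
The second summation now yields
\[
\Ex(p)\le2\delta+C\delta\sum_{1\le 2^i\le1/\delta}2^{i(1-1/(N-1))}\le C\omega_{N-1}(\delta).
\]
If $\delta=0$, then $u=0$ on $\bar B_R$, so the sphere $\{r=R\}$ misses $\Omega$. The connected set $B_R$ is therefore open and closed in $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:H}]
On the sphere $\{r=R_p\}$ we have $\rho=u\le\epsilon$. The component in (1) thus stays inside $B_{R_p}$, where $R_p-\rho\le r\le R_p-\rho+\epsilon$. In (2), the curve from a point $x\notin B_{R_p}$ meets the sphere at some $y$. There $\theta\min\{d(x,y),R_p\}\le\epsilon$, so $d(x,y)\le\epsilon/\theta$.
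\end{proof}

\section{The Riemannian rate (Theorem \ref{T:RCD})}

It suffices to prove, for $R=1$ and small $\delta>0$, that
\begin{equation}\label{goal}
\rho(x)\le C\omega_{N-2}(\delta)\qquad\text{whenever }r(x)=1-\delta .
\end{equation}
Indeed, \eqref{goal} is trivial for $\delta$ bounded away from $0$, and Theorem~\ref{T:CD} covers $\delta=0$. If $0<r(x)\le\rho(p)$, the set $\Omega'=\{\rho>\rho(p)-r(x)\}$ satisfies \eqref{needles} and \eqref{lapsigma} with $R'=r(x)+\delta$ and the same $\delta$. The point $x$ lies on its inscribed sphere, at distance $u(x)$ from its complement. After rescaling, \eqref{goal} gives $u(x)\le CR'\omega_{N-2}(\delta/R')\le CR\,\omega_{N-2}(\delta/R)$.

Normalize $\m(B_1)=1$ and put $n=\max\{N,5/2\}$. Then $\omega_{n-2}=\omega_{N-2}$ and
\begin{equation}\label{vol}
\m(B_s(y))\ge cs^n\qquad\text{for }y\in B_1,\ s\le1 .
\end{equation}
Fix a constant $\gamma\ge1$ with $\int\mathrm e^{-2\gamma r}\dd\m<\infty$, as the Bishop--Gromov inequality permits.

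Three parameters are chosen in order: a small constant $\ell\le1/4$, then $\delta\ll\ell$, and finally a large number $L$. The constants $c,C$ do not depend on $\delta$ or $L$. Before Section~\ref{S:int} they do not depend on $\ell$ either.

\subsection{A regularized distance with a boundary layer}

Let $r_0=1-\ell$ and $D=\Omega\setminus\bar B_{r_0}$. Fix a smooth nondecreasing function $F_0$ that vanishes on $(-\infty,1-\delta]$ and is positive elsewhere, and put $F=LF_0$. On $[r_0,1+2\delta]$ define $W$, $\Phi$ and $a$ by
\[
W'+kW=F,\qquad W(r_0)=1,\qquad\Phi'=W,\qquad a=\frac{W'}W=\frac FW-k .
\]
Then $W\ge c$ everywhere and $W\le C$ on $[r_0,1-\delta]$. As $L\to\infty$, $W\to\infty$ uniformly on $[1-\delta/2,1]$. Let $f$ be a bounded, smooth, nondecreasing function on $\R$ with $f\circ\Phi=F$.

We solve $\Delta V=f(V)$ between two barriers. Put $\beta_0=r_0+2\delta$ and
\[
\psi(s)=s+2\delta-\delta\,(s-r_0)^2/\ell^2,\qquad
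\underline\beta=\max\{\sigma,\beta_0\},\qquad\overline\beta=\min\{\psi(r),1\}\quad\text{for }r_0\le r\le1 .
\]
Extend $\overline\beta$ by $\beta_0$ on $B_{r_0}$ and by $1$ outside $B_1$. Both functions are $1$-Lipschitz and they agree outside $D$. Also $\underline\beta\le\overline\beta$, since $\sigma\le r+\delta$.

By \eqref{lapsigma} and $F(\beta_0)=0$, the function $\Phi(\underline\beta)$ is locally a maximum of subsolutions, hence a subsolution in $D$. On $[r_0,1]$ we have $1-2\delta/\ell\le\psi'\le1$. So for small $\ell$,
\[
\Delta\Phi(\psi(r))\le F(\psi)\psi'^2+W(\psi)\big(\psi''+\psi'k(r)-k(\psi)\psi'^2\big)\le F(\psi),
\]
because the bracket is at most $-2\delta/\ell^2+C\delta/\ell$. The constant $\Phi(1)$ is also a supersolution, hence so is $\Phi(\overline\beta)$.

Minimize the convex energy of the equation on $D\cap B_i$ with boundary values $\Phi(\overline\beta)$. By comparison the minimizers lie between the barriers, and by \eqref{lip} a subsequence converges as $i\to\infty$. Write the limit as $V=\Phi(\beta)$, extended by $\Phi(\overline\beta)$ outside $D$. With $q=|\nabla\beta|$ and $P=1-q^2$ we obtain
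\begin{equation}\label{eq}
\underline\beta\le\beta\le\overline\beta,\qquad\Delta\beta=k(\beta)+a(\beta)P\quad\text{in }D .
\end{equation}

\begin{Lemma}[slope at the boundary]\label{L:bdry}
The function $q$ is bounded on $D$, and $q\le1+o(1)$ uniformly as $d_{D^c}\to0$.
\end{Lemma}

\begin{proof}
In this proof constants may depend on all parameters. Near $\Omega^c$ take $w=\Phi(1)-V$ and $A=W(1)$. Near $\bar B_{r_0}$ take $w=V-\Phi(\beta_0)$ and $A=W(\beta_0)$. In both cases the barriers give $0\le w\le(A+o(1))d_{D^c}$. By \eqref{lip}, $|\nabla w|$ is bounded, and then \eqref{bochner} gives $\Delta|\nabla w|^2\ge-C$.

Let $A_*$ be the essential upper limit of $|\nabla w|$ as the distance to the chosen part of $D^c$ tends to $0$. We must show $A_*\le A$, and may assume $A_*>0$. Choose $x_i$ with $s_i=d_{D^c}(x_i)\to0$ such that $\|\nabla w\|_{L^\infty(B_{s_i/2}(x_i))}\to A_*$. Then also $A_i:=\|\nabla w\|_{L^\infty(B_{s_i}(x_i))}\to A_*$. Fix $\theta\in(0,1/4)$. By \eqref{harnack2}, the mean of $A_i^2-|\nabla w|^2$ over $B_{(1-\theta)s_i}(x_i)$ tends to $0$.

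Cut off $-\nabla w/A_i$ outside this ball, and let $B_{\theta s_i}(x_i)$ flow for time $(1-2\theta)s_i$. The trajectories stay in $B_{(1-\theta)s_i}(x_i)$, and the flow compresses $\m$ by a factor at most $C_\theta$. Hence $w$ decreases on average by $(1-2\theta)s_i(A_*-o(1))$. It starts below $(1+\theta)s_i(A+o(1))$ and remains nonnegative. Thus $(1-2\theta)A_*\le(1+\theta)A$. Let $\theta\to0$.
\end{proof}

\subsection{The Bochner inequality in divergence form}

Put $\hat k=k/(N-1)$, so that $k'+K=-k\hat k$. On $[r_0,1]$ define
\[
\eta_\pm(s)=\pm\Big(\max_{[1/2,1]}|k|+\frac{1-s}\ell\Big),\qquad Z_\pm=W^2\exp\Big(2\int_{r_0}^s\eta_\pm\Big).
\]
Then $|\eta_\pm|\le C$ and $cW^2\le Z_\pm\le CW^2$. Below, these functions of one variable are evaluated at $\beta$.

\begin{Lemma}[flux inequality]\label{L:flux}
Let $g_\pm=Z_\pm P$ and $J_\pm=\nabla g_\pm/(Z_\pm q^2)$. If $\ell$ is small, then
\[
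\dv J_\pm\le\tfrac12|J_\pm|^2+2\big(\eta_\pm-\hat k/q^2\big)\la J_\pm,\nabla\beta\ra-|P|/\ell
\]
against test functions on $D$ that vanish a.e.\ outside $\{q\ge1/2,\ \pm P\ge0\}$.
\end{Lemma}

\begin{proof}
Drop the subscripts. Put $b=a+\eta$ and $J_\beta=\la J,\nabla\beta\ra$. Then
\[
q^2J=\nabla P+2bP\nabla\beta,\qquad\Delta\beta=k-\eta P+bP,\qquad\la\nabla P,\nabla\beta\ra=q^2(J_\beta-2bP).
\]
The last bracket in \eqref{bochner}, for $w=\beta$, equals $k-\eta P+J_\beta/2$. Its square is at least $k^2+k(J_\beta-2\eta P)$. Hence \eqref{bochner} gives
\[
\tfrac12\Delta P+\la\nabla(bP),\nabla\beta\ra\le-k\hat kP+\eta'Pq^2+\eta q^2(J_\beta-2bP)-\frac{|\nabla P|^2}{4q^2}-\hat k(J_\beta-2\eta P).
\]
Adding $bP\Delta\beta$ to both sides, we get
\begin{gather*}
\tfrac12\dv(q^2J)\le PS+b^2P^2-\frac{|\nabla P|^2}{4q^2}+(\eta q^2-\hat k)J_\beta,\\
S:=b\big(k-\eta(1+q^2)\big)+\eta'q^2+\hat k(2\eta-k).
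\end{gather*}
Now use the identities
\[
b^2P^2-\frac{|\nabla P|^2}{4q^2}=bPJ_\beta-\frac{q^2|J|^2}4,\qquad
\dv(q^2J)=q^2\dv J-q^2|J|^2+2bPJ_\beta .
\]
The terms $bPJ_\beta$ cancel. Dividing one of our test functions by $q^2$ gives another one, so
\[
\dv J\le\tfrac12|J|^2+2(\eta-\hat k/q^2)J_\beta+2PS/q^2 .
\]
For $q\ge1/2$ we have
\[
S=\frac FW\big(k-\eta_\pm(1+q^2)\big)\mp\frac{q^2}\ell+O(q^2).
\]
The first term has the sign $\mp$, since $F\ge0$ and $|\eta_\pm|\ge|k|$. So $\pm S\le-q^2/(2\ell)$ for small $\ell$, whatever the value of $L$.
\end{proof}

\begin{Lemma}[gradient bound]\label{L:grad}
If $\ell$ is small, then $0\le P\le1$ in $D$. Thus $\beta$ is $1$-Lipschitz on $X$.
\end{Lemma}

\begin{proof}
On $\{q>1\}$ put $w=-g_-$ and $M=1/(Z_-q^2)$, so that $0<Mw\le1$. There Lemma~\ref{L:flux} gives
\[
\dv(M\nabla w)\ge-\tfrac12M^2|\nabla w|^2-CMq|\nabla w|+Mwq^2/\ell .
\]
For $\epsilon>0$ let $w_\epsilon=(-g_--\epsilon)_+$. By Lemma~\ref{L:bdry} it is bounded and vanishes near $D^c$. Test with $w_\epsilon^2\varphi^2$, where $\varphi\in\mathrm{Lip}_c(X)$ is nonnegative. Using $Mw_\epsilon\le1$ we obtain
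\[
\int M\varphi^2\Big(\frac32w_\epsilon|\nabla w|^2+\frac{w_\epsilon^3q^2}\ell\Big)\dd\m
\le\int Mw_\epsilon^2|\nabla w|\big(Cq\varphi^2+2\varphi|\nabla\varphi|\big)\dd\m .
\]
By Young's inequality,
\[
(1/\ell-C)\int Mw_\epsilon^3\varphi^2\dd\m\le\int Mw_\epsilon^3|\nabla\varphi|^2\dd\m .
\]
By approximation this holds for $\varphi=\mathrm e^{-\gamma r}$. If $1/\ell>C+\gamma^2$, it forces $w_\epsilon=0$.
\end{proof}

\begin{Lemma}[a supersolution with degenerate weight]\label{L:G}
If $\ell$ is small, there are functions $G\in W^{1,2}_{\rm loc}(D)$ and $M$, with $0\le G\le1$ and $0<M\le C/W(\beta)^2$, such that
\begin{equation}\label{super}
\dv(M\nabla G)\le-4\gamma^2MG\,1_{\{G<1\}}\qquad\text{in }D .
\end{equation}
Where $\beta\le1-\delta$, we have $c\le M\le C$ and $cP\le G\le CP$.
\end{Lemma}

\begin{proof}
Let $g=g_+\ge0$. Choose a constant $g_0\in(0,1]$ with $g_0\le\frac12\min Z_+$, so that $q^2\ge1/2$ on $\{g<g_0\}$. Define
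\[
\Gamma(s)=2\int_{r_0}^s(\eta_+-\hat k),\qquad M=\frac{\mathrm e^{-\Gamma}}{Z_+\max\{q^2,1/2\}} .
\]
On $\{g<g_0\}$ we have $M\nabla g=\mathrm e^{-\Gamma}J_+$ and $P/q^2\le Cg$. There Lemma~\ref{L:flux} yields
\[
\dv(M\nabla g)\le\mathrm e^{-\Gamma}\Big(\tfrac12|J_+|^2-\frac{2\hat kP}{q^2}\la J_+,\nabla\beta\ra-\frac P\ell\Big)
\le M\Big(C_1|\nabla g|^2-\frac g{4\ell}\Big).
\]
Set $G=\min\{1,(1-\mathrm e^{-C_1g})/(1-\mathrm e^{-C_1g_0})\}$. Test the last inequality with
\[
\varphi\,\mathrm e^{-C_1g}\min\{1,(g_0-g)_+/\epsilon\}.
\]
The derivative of the exponential cancels the term $C_1|\nabla g|^2$, and the derivative of the last factor has the favorable sign. As $\epsilon\to0$ we get $\dv(M\nabla G)\le-(c/\ell)MG1_{\{G<1\}}$. This implies \eqref{super} for small $\ell$.
\end{proof}

\subsection{Integral estimates}\label{S:int}

We now fix $\ell$. Let $z=1-r$ denote the depth, and put
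\[
\mathcal A=\{3\delta<z<\ell\}\subset D,\qquad E=\overline\beta-\beta,\qquad e=\Phi(\overline\beta)-\Phi(\beta).
\]
On $\mathcal A$ we have $\beta\le\overline\beta\le r+2\delta<1-\delta$. So $e$ is nonnegative and superharmonic there, and $cE\le e\le CE$. The function $E$ is $2$-Lipschitz and satisfies $0\le E\le u+\delta$.

\begin{Lemma}[the middle of the annulus]\label{L:mid}
If $\ell/8\le z(y)\le7\ell/8$, the essential infima of $G$ and of $e$ on $B_{\ell/100}(y)$ are at most $C\delta$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{L:fill} and \eqref{Ibound} with $s=s_1=1/2$, $s_2=1-\delta$, and $\tau=C_2\delta$. If $C_2$ is large, \eqref{vol} shows that some $y'\in B_{\ell/500}(y)$ has $u(y')\le\varepsilon(\tau)\le C\delta$. Then $e(y')\le C\delta$.

Let $y''$ be at distance $\ell/500$ from $y'$ on a geodesic to $p$. Then
\[
\beta(y')-\beta(y'')\ge\sigma(y')-r(y'')-2\delta\ge\ell/500-C\delta .
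\]
By the Sobolev-to-Lipschitz property, the essential supremum of $q$ on $B_{\ell/100}(y)$ is at least $1-C\delta$. Since $G\le CP$, the claim follows.
\end{proof}

The next lemma is the purpose of the boundary layer. Since $M$ is tiny near $\partial\Omega$, cutting off there costs almost nothing. Let $G_1=\min\{G,1/2\}$ and $\mathcal A'=\{3\delta<z<5\ell/8\}$.

\begin{Lemma}[energy and mass]\label{L:mass}
If $L$ is large, then the nonnegative measure $-\dv(M\nabla G_1)$ gives $\mathcal A'$ mass at most $C\delta$, and
\begin{equation}\label{energy}
\int_{\mathcal A'\cap\{G<\lambda\}}|\nabla G|^2\dd\m\le C\lambda\delta\qquad\text{for }0<\lambda\le1/2 .
\end{equation}
\end{Lemma}

\begin{proof}
Let $T=1+1/\delta$. We use three piecewise linear cut-offs.
\begin{itemize}
\item $\chi=\chi(z)$ equals $1$ for $z\le5\ell/8$ and $0$ for $z\ge3\ell/4$.
\item $\zeta=\zeta(\beta)$ equals $1$ for $\beta\le1-\delta/2$ and $0$ for $\beta\ge1-\delta/4$.
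\item $\vartheta=\vartheta(r)$ equals $1$ for $r\le1$ and $0$ for $r\ge T$.
\end{itemize}
Since $\beta\ge\sigma$, the product $\chi\zeta$ vanishes near $D^c$. Moreover $\|M|\nabla\zeta|^2\|_\infty\to0$ as $L\to\infty$.

We first control the part of $\Omega$ far from $p$. Let $\hat\m=M(1-G)1_{\{G>0\}}\m$. Test \eqref{super} with $\varphi^2\big((G+\epsilon)^{-1}-(1+\epsilon)^{-1}\big)$, where $\varphi\in\mathrm{Lip}_c(D)$. Apply Young's inequality, note that $\nabla G=0$ a.e.\ on $\{G=0\}$, and let $\epsilon\to0$. This gives
\[
4\gamma^2\int\varphi^2\dd\hat\m\le\int|\nabla\varphi|^2\dd\hat\m .
\]
By approximation we may take $\varphi=\chi\zeta\mathrm e^{-\gamma(r-T)_+}$. Then
\[
|\nabla\varphi|^2\le3\gamma^2\varphi^2+3|\nabla\chi|^2+3|\nabla\zeta|^2\mathrm e^{-2\gamma(r-T)_+},
\]
and so $\int_{B_T}\chi^2\zeta^2\dd\hat\m\le C$ for large $L$. Put $\xi=\zeta\vartheta$. Since $|\nabla\vartheta|\le\delta$, for large $L$ we get
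\begin{equation}\label{outer}
\int_{\{0<G<1/2\}}M\chi^2|\nabla\xi|^2\dd\m\le C\delta^2 .
\end{equation}
By Lemma~\ref{L:mid}, \eqref{harnack} and a covering argument, we also have
\begin{equation}\label{inner}
\int M|\nabla G||\nabla\chi|\dd\m\le C\delta .
\end{equation}

Let $Q_\lambda=\int_{\{G<\lambda\}}M\chi^2\xi^2|\nabla G|^2\dd\m$, and test \eqref{super} with $\chi^2\xi^2(\lambda-G)_+$. By \eqref{outer} and \eqref{inner},
\[
Q_\lambda\le C\lambda\delta+C\lambda\delta\,Q_\lambda^{1/2}.
\]
Hence $Q_\lambda\le C\lambda\delta$. The truncation $G_1$ is again a supersolution, and in the same way
\[
\int M\la\nabla G_1,\nabla(\chi^2\xi^2)\ra\dd\m\le C\delta+C\delta\,Q_{1/2}^{1/2}\le C\delta .
\]
Both claims follow, because $\chi\xi=1$ on $\mathcal A'$.
\end{proof}

Fix such an $L$. Let $\mu$ be the sum of the measures $-\dv(M\nabla G_1)$, restricted to $\mathcal A'$, and $-\Delta e$, restricted to $\{\ell/8\le z\le7\ell/8\}$. Lemmas~\ref{L:mid} and~\ref{L:mass} and \eqref{harnack} give $\mu(X)\le C\delta$. Define
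\[
U(y)=\int_0^1\frac{\varrho\,\mu(B_\varrho(y))}{\m(B_\varrho(y))}\dd\varrho .
\]

\begin{Corollary}[potential bounds]\label{C:pot}
Almost everywhere,
\[
P\le C\delta z^{2-n}+CU\ \text{ on }\{10\delta\le z\le\ell/2\},\qquad e\le C\delta+CU\ \text{ on }\{\ell/4\le z\le\ell/2\}.
\]
\end{Corollary}

\begin{proof}
The second bound follows from \eqref{wolff} and Lemma~\ref{L:mid}. For the first, let $10\delta\le z(y)\le\ell/2$. On a geodesic from $y$ to $p$ take points $y_i$ of depth $z_i=1.01^iz(y)$, stopping as soon as $z_i\ge\ell/4$. Let $B^i=B_{z_i/100}(y_i)$ and $\lambda=\einf_{B^0}G_1$.

The mean of $\min\{G,\lambda\}$ is $\lambda$ on $B^0$. On the last ball it is at most $C\delta$, by Lemma~\ref{L:mid} and \eqref{harnack}. The sixfold dilates of these balls lie in $\mathcal A'$. So the Poincar\'e inequality, \eqref{vol} and \eqref{energy} show that consecutive means differ by at most $C(\lambda\delta z_i^{2-n})^{1/2}$. Since $n>2$, summation gives
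\[
\lambda\le C\delta+C\big(\lambda\delta z(y)^{2-n}\big)^{1/2}.
\]
Thus $\lambda\le C\delta z(y)^{2-n}$. Apply \eqref{wolff} to $G_1$, and use $P\le CG_1$.
\end{proof}

\subsection{Proof of Theorem \ref{T:RCD}}

Let $s$ be the largest depth of a point in $\{\delta\le z\le\ell,\ E\ge z/10\}$, with $s=\delta$ if this set is empty. We claim that
\begin{equation}\label{claim}
s\le C\omega_{n-2}(\delta).
\end{equation}
We may assume $s\ge100\delta$. Since $E\le u+\delta$, Theorem~\ref{T:CD} gives $s\le\ell/100$ for small $\delta$.

\medskip
\textbf{1. A ball on which $E$ is large.} Choose $y_0$ with $z(y_0)=s$ and $E(y_0)\ge s/10$. Then $e\ge cs$ on $B_{s/40}(y_0)$, and $e$ is superharmonic in $B_{0.9s}(y_0)\subset\mathcal A$. Let $y_1$ be the point of depth $3s/2$ on a geodesic from $y_0$ to $p$. By \eqref{harnack} there is a constant $c_1\le1/100$ such that $E(y_1)\ge10t$, where $t=c_1s$. So $E\ge8t$ on $B=B_t(y_1)$.

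\medskip
\textbf{2. Flowing inward.} On $\{s<z<\ell/2\}$ we have $E<z/10$, and hence
\begin{equation}\label{range}
1-1.1z\le\beta\le1-z+2\delta .
\end{equation}
Let $\chi_1\colon\R\to[0,1]$ be smooth, supported in $(1-7\ell/8,1-\delta)$, and equal to $1$ on $[1-3\ell/4,1-2\delta]$. We require only the one-sided bound $\chi_1'\le C$. Let $\chi_2$ be a cut-off as in Section~\ref{S:calc}, equal to $1$ on $B_1$ and supported in $B_2$. The field
\[
Y=-\chi_1(\beta)\chi_2\nabla\beta
\]
has compact support in $D$ and equals $-\nabla\beta$ on $\{s<z<\ell/2\}$. On its support $\Delta\beta=kq^2$, so $\dv Y\ge-C$. Its flow therefore satisfies $(X_\tau)_\#\m\le C\m$ for $0\le\tau\le1$.

For $y\in B$, let $T(y)$ be the first time at which either $z(X_\tau y)$ leaves $(s,\ell/2)$ or $\int_0^\tau P(X_{\tau'}y)\dd\tau'$ reaches $t$. Up to that time, $\frac{\mathrm d}{\mathrm d\tau}\beta(X_\tau y)=-1+P$, while $\overline\beta$ decreases at rate at most $1$. So for $\tau\le T(y)$,
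\begin{equation}\label{track}
|\beta(X_\tau y)-\beta(y_1)+\tau|\le2t,\qquad E(X_\tau y)\ge7t .
\end{equation}
In particular $T(y)\le1$.

A trajectory cannot exit at depth $s$. There $\beta\ge1-1.1s$ by \eqref{range}, whereas $\beta(X_\tau y)\le\beta(y)\le1-1.4s$. So either it accumulates $\int P=t$, or it crosses $\{\ell/4\le z\le\ell/2\}$. The crossing takes time at least $\ell/4$, during which $e\ge ct$. Define the occupation measure
\[
\nu=\int_0^1\nu_\tau\dd\tau,\qquad\nu_\tau=\frac{(X_\tau)_\#(\m|_{B\cap\{T>\tau\}})}{\m(B)} .
\]
Averaging over $B$ and using Corollary~\ref{C:pot}, we obtain
\begin{equation}\label{lower}
ct\le\int\big(P+e\,1_{\{z\ge\ell/4\}}\big)\dd\nu\le C\delta\int z^{2-n}\dd\nu+C\int U\dd\nu .
\end{equation}

\medskip
\textbf{3. The occupation measure is spread out.} Each $\nu_\tau$ has mass at most $1$ and density at most $C/\m(B)$. By \eqref{track} it is concentrated on $\{|\beta-\beta(y_1)+\tau|\le2t\}$. Integrating in $\tau$, and using \eqref{range} for the last bound, gives
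\[
\nu\le\frac{Ct}{\m(B)}\,\m\le Ct^{1-n}\m,\qquad\nu(B_\varrho(y))\le2\varrho+4t,\qquad\nu\{z\le\varrho\}\le2\varrho .
\]
Put $\mathcal I=\int_t^1\varrho^{2-n}\dd\varrho$. Since $z\ge s$ on the support of $\nu$, the last bound gives $\int z^{2-n}\dd\nu\le C\mathcal I$. By Fubini's theorem, doubling and \eqref{vol}, the first two bounds give
\[
\int U\dd\nu\le C\mu(X)\sup_{y\in B_1}\int_0^1\frac{\varrho\,\nu(B_\varrho(y))}{\m(B_\varrho(y))}\dd\varrho
\le C\delta\Big(\int_0^t\varrho\,t^{1-n}\dd\varrho+\mathcal I\Big)\le C\delta\,\mathcal I .
\]
So \eqref{lower} becomes
\[
t\le C\delta\int_t^1\varrho^{2-n}\dd\varrho .
\]
This means $t^{n-2}\le C\delta$ if $n>3$, $t\le C\delta\log(1/t)$ if $n=3$, and $t\le C\delta$ if $n<3$. In each case \eqref{claim} follows.

\medskip
\textbf{4. Conclusion.} Let $r(x)=1-\delta$. At the point of depth $2s$ on a geodesic from $x$ to $p$ we have $E\le s/5$. Since $E$ is $2$-Lipschitz and $\overline\beta(x)=1$,
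\[
1-\beta(x)=E(x)\le5s .
\]
Let $\varrho=\rho(x)$. We may assume $\varrho\ge100\delta$. By Theorem~\ref{T:CD}, $\varrho$ is small, so $B_\varrho(x)\subset D$. In $D$ the function $1-\beta$ is nonnegative. It satisfies $\Delta(1-\beta)\le C$ by \eqref{eq}, because $a\ge-k$ and $0\le P\le1$.

Consider the ball of radius $\varrho/8$ centered at distance $\varrho/4$ from $x$ on a geodesic to $p$. On it, $1-\beta\ge z-2\delta\ge\varrho/10$. So \eqref{harnack2} gives
\[
c\varrho\le1-\beta(x)+C\varrho^2 .
\]
As $\varrho$ is small, $\varrho\le Cs\le C\omega_{N-2}(\delta)$. This is \eqref{goal}.\qed

\appendix
\section{The rates are attained (Theorem \ref{T:opt})}

Let $N>2$ and $X=\{(x,y)\in\R^2\colon x\ge0\}$, with $\m=x^{N-2}\mathrm dx\,\mathrm dy$. For small $t>0$, consider the two choices
\begin{align*}
(1)\quad& T(\xi)=\frac\xi{\sqrt{1-\xi^2}},&\epsilon&=t^{N-2}/4,\\
(2)\quad& T(\xi)=\frac\xi{\sqrt{1-\xi^2}\sqrt{\xi^2+t^2}},&\epsilon&=t^{N-1}.
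\end{align*}
Equip $X$ with the norm whose unit ball is $\{|x|\le1,\ |y|\le\int_{|x|}^1T\}$. In case (1) this is the Euclidean norm. In case (2) it is smooth, strongly convex, and equivalent to the Euclidean norm uniformly in $t$. The $(N-2)$-th root of the weight is affine, so $X$ is a nonbranching $\CD(0,N)$ space \cite{Sturm,Ohta}. In case (1) it is $\RCD(0,N)$.

Define
\[
\nu(x)=x+\epsilon x\,(x^2+t^2)^{-(N-1)/2}.
\]
Then $0\le\nu(x)-x\le1/4$, and $\nu(x)/x$ is decreasing. Let $x_1$ be the first point at which $\nu=1$. Then $1-x_1$ is comparable to $\epsilon$, and $\nu'\ge1/2$ on $[1/2,x_1]$. Put
\[
Y(x)=\int_x^{x_1}T(\nu(x'))\dd x',\qquad\Omega=\{0\le x<x_1,\ |y|<Y(x)\},\qquad p=(0,0).
\]

\emph{Mean curvature.} The boundary of $\Omega$ is smooth. At a boundary point with abscissa $x$, the outward needle direction is the point of the unit sphere with the same outer normal. Its abscissa is $\nu(x)$. At distance $\rho$ from the boundary, the density on this needle is therefore proportional to $(1-\rho\nu')(x-\rho\nu)^{N-2}$. So the mean curvature equals
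\[
\nu'+(N-2)\frac\nu x=N-1+\epsilon x^{2-N}\frac{\mathrm d}{\mathrm dx}\Big(\frac x{\sqrt{x^2+t^2}}\Big)^{N-1}\ge N-1 .
\]

\emph{Inscribed radius.} Since $\nu(x)\ge x/x_1$, the domain contains $B_{x_1}(p)$. It also lies in $\{x<x_1\}$. So $\inrad\Omega=d_{\Omega^c}(p)=x_1$, and $\delta=1-x_1$ is comparable to $\epsilon$.

\emph{Excess.} On the axis $x=0$, the domain extends beyond its inscribed ball by
\[
h=\int_0^{x_1}\big(T(\nu(x))-T(x/x_1)\big)\dd x,
\]
where the integrand is nonnegative. In case (1) we have $T'\ge1$. So for $N\ge3$ and small $t$,
\[
h\ge\epsilon\int_0^{3/4}x\,(x^2+t^2)^{-(N-1)/2}\dd x-C\epsilon\ge c\,\omega_{N-2}(\delta).
\]
In case (2) we have $T'\ge c/t$ on $[0,2t]$. For $x\in[t/2,t]$ we have $x/x_1+ct\le\nu(x)\le2t$. Hence $h\ge ct\ge c\,\omega_{N-1}(\delta)$.

In both cases $|Y'|\le2$ on $[0,1/4]$. The top point of the inscribed ball is thus at distance at least $c\min\{h,1\}$ from $\Omega^c$. This proves the lower bounds for $\Ex(p)$ and for $\sup_\Omega d(p,\cdot)-R_p$.

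Finally, $Y(0)\le C$, $Y\ge c$ on $[0,1/4]$, and $|Y'|\ge c$ on $[1/4,x_1)$. So all tangent lines of $\partial\Omega$ stay a definite distance from $p$. The domains are therefore uniformly bounded and star-shaped with respect to a fixed ball about $p$. Straight segments then satisfy \eqref{cigar} with $\theta$ independent of $t$.\qed

\end{document}
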